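\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}

\title{On the deterministic approximation of Gaussian suprema beyond the Johnson-Lindenstrauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider the problem of computing, without random bits, the expected maximum of a centered Gaussian process on $m$ points up to a relative error $\epsilon$. We solve it in time $m^{O(\epsilon^{-1}\log(1/\epsilon))}$, up to a polynomial in the input length, improving the bound $m^{O(\epsilon^{-2}\log(1/\epsilon))}$ of Meka. The proof shows that the second moment method with polynomial weights of degree $k$ finds the expected maximum of every such process up to a relative error $O(\log(mk)/k)$.
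\end{abstract}

\section{Introduction}
\subsection{The model}
Let $m\ge2$, $v_1,\dots,v_m\in\R^d$ and $b_1,\dots,b_m\in\R$. Consider the affine functions and their maximum,
$$\ell_i(x)=\langle v_i,x\rangle+b_i,\qquad f(x)=\max_{1\le i\le m}\ell_i(x),\qquad x\in\R^d.$$
Let $G$ be a standard Gaussian vector in $\R^d$. Any Gaussian process on $m$ points can be written in law as $(\ell_i(G))_{1\le i\le m}$. Its expected maximum and its Gaussian width are
$$F=\E f(G),\qquad w=\E\max_{1\le i\le m}\langle v_i,G\rangle,$$
so that $F=w$ for a centered process.

Relabel the indices so that $b_1$ is the largest mean, and subtract $\ell_1$ from every $\ell_i$. This lowers $F$ by $b_1$ and does not change $w$. Leaving aside the trivial case where all the $v_i$ are equal, there is thus no loss in the normalization ({\bf H}),
$$v_1=0,\qquad b_1=0,\qquad b_i\le0\ \text{ for all } i,\qquad \sigma:=\max_{1\le i\le m}|v_i|>0.$$

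\paragraph{Conventions:}
\begin{enumerate}
\item The Euclidean norm is $|\cdot|$. For a function $\varphi$ on $\R^d$, we put $\E\varphi=\E\varphi(G)$ and $\|\varphi\|^2=\E\varphi^2$. For a multi-index $\alpha\in\mathbb N^d$, we put $|\alpha|=\alpha_1+\dots+\alpha_d$.
\item The constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.
\item Algorithms receive rational numbers, and time is counted in bit operations.
\end{enumerate}

\subsection{Main results}
Simulation estimates $F$ easily. We are concerned with the cost of doing so deterministically.

\begin{thm}\label{main}
There is a deterministic algorithm which, given $(v_i,b_i)_{1\le i\le m}$ and $\epsilon\in(0,\frac12)$ of total bit length $L$, returns a number $\widehat F$ with
$$|\widehat F-F|\le\epsilon w$$
in time
$$L^{O(1)}\,m^{O(\epsilon^{-1}\log(1/\epsilon))}.$$
\end{thm}

The algorithm optimizes a second moment bound. For $t\in\R$ and an integer $k\ge1$, let $H_i(t)=\{x:\ell_i(x)>t\}$ and
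\begin{equation}\label{defLambda}
\Lambda_k(t)=\sup\left\{\frac{(\E Z)^2}{\E Z^2}\ :\ Z=\sum_{i=1}^m\1_{H_i(t)}\,p_i\right\},
\end{equation}
where $p_1,\dots,p_m$ range over real polynomials of degree at most $k$, and $0/0=0$. By the Cauchy-Schwarz inequality, $\Lambda_k(t)\le\PP(f(G)>t)$. Little is lost in this inequality, whatever the covariance and the dimension.

\begin{thm}\label{second}
Under {\rm({\bf H})}, for every integer $k\ge1$,
$$F-\frac{2\log(mk)+6}{k}\,w\ \le\ \int_0^\infty\Lambda_k(t)\,dt\ \le\ F.$$
\end{thm}

\begin{rmk}\label{mainremark}
\begin{enumerate}
\item For centered processes the error in Theorem \ref{main} is a relative one. The quantity $\E\max_i|\langle v_i,G\rangle|$ treated in \cite{Meka} is obtained by adding the vectors $-v_i$.
\item The input may also be a rational covariance matrix. Gaussian elimination writes it as $ADA^{\top}$ with $A$ rational and $D$ diagonal, rational and nonnegative. An entry $r/s=rs/s^2$ of $D$ is a sum of rational squares, at most two for each binary digit of $rs$. This produces rational vectors $v_i$ in polynomial time.
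\item The exponent in Theorem \ref{main} still depends on $\epsilon$. We do not obtain a fully polynomial scheme, and we make no claim that the power $\epsilon^{-1}$ is optimal.
\end{enumerate}
\end{rmk}

\subsection{Related works}
The width $w$ is characterized up to an absolute factor by Talagrand's majorizing measure theorem \cite{Talagrand}. Ding, Lee and Peres \cite{DLP} made this characterization into a deterministic polynomial time algorithm, in order to approximate cover times of graphs through the Gaussian free field. A convex programming approach, again up to a constant factor, was given by Borst, Dadush, Olver and Sinha \cite{BDOS}.

The exact constant matters for cover times. Zhai \cite{Zhai}, extending Ding \cite{Ding}, proved that
$$t_{\rm cov}=(1+o(1))\,|E|\left(\E\max_x\eta_x\right)^2$$
on graphs whose maximal hitting time is $o(t_{\rm cov})$, where $E$ is the edge set and $\eta$ is the free field. Lee and Ding asked whether Gaussian suprema can be approximated deterministically within $1+\epsilon$, and this was answered by Meka \cite{Meka} with running time
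$$\mathrm{poly}(d)\,m^{O(\epsilon^{-2}\log(1/\epsilon))}.$$
To our knowledge, this was so far the best exponent for general processes. Meka reduces the dimension to $D=O(\epsilon^{-2}\log m)$ by the Johnson-Lindenstrauss lemma and Gaussian comparison, then evaluates $f$ at $(1/\epsilon)^{O(D)}$ points. Neither step has room for improvement in its own terms: the dimension is optimal for embeddings of distortion $1+\epsilon$ by Larsen and Nelson \cite{LN}, and the number of points is optimal for oblivious estimators of semi-norms by \cite{Meka}. We keep Meka's first step, and replace the second by a computation which is subexponential in $D$ as $\epsilon\to0$.

More recently, De, Nadimpalli, O'Donnell and Servedio \cite{DNOS} and Nadimpalli \cite{Nadimpalli} showed that a Gaussian supremum is close to the maximum of a bounded number of shifted variables. These structural results do not compute $w$, as the shifts carry the information on the expected supremum.

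Second moment bounds for unions of events go back to Chung and Erd\H os \cite{CE}. Constant weights $p_i$ were optimized by Gallot \cite{Gallot} and Kounias \cite{Kounias}, and weights depending on the sample point appear in Cohen and Merhav \cite{CM}. The closest precedent for our construction is the analysis of DNF formulas by Bazzi \cite{Bazzi} and Razborov \cite{Razborov}, where each term is kept exactly and multiplied by a low degree approximation of the event that it is the first satisfied one. Comparing the maximizers of two correlated copies of a Gaussian process is a standard device, see Chatterjee \cite{Chatterjee}.

\subsection{Proof outline}
The weights in (\ref{defLambda}) will come from the following objects.

\begin{defn}\label{noisy}
Let $\rho\in(0,1)$, and let $\widetilde G$ be an independent copy of $G$.
\begin{enumerate}
\item The cell $C_i$ is the set of $x\in\R^d$ for which $i$ is the smallest index with $\ell_i(x)=f(x)$.
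\item The noisy maximizer is the index $Y$ such that
$$G':=\rho G+\sqrt{1-\rho^2}\,\widetilde G\in C_Y.$$
\item Its score is $S=\ell_Y(G)$.
\end{enumerate}
\end{defn}

The choice $p_i=\1_{C_i}$ would make the second moment bound exact, but these functions are far from polynomials. We use instead the conditional probabilities of $\{Y=i\}$ given $G$. They sum to one, so the resulting $Z$ lies in $[0,1]$ however strongly the exceedances cluster. For $\rho=1-\epsilon$, they are within a power of $\epsilon/m$ of polynomials of degree $O(\epsilon^{-1}\log(m/\epsilon))$. The gain comes from the fact that the noise has amplitude of order $\sqrt\epsilon$, yet costs only $\epsilon w$ in the expected score. The degree is therefore much smaller than the Johnson-Lindenstrauss dimension, and there are few monomials. The algorithm never finds the cells: it optimizes over all weights by solving linear systems.

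Section \ref{prelim} collects the facts we need on dimension reduction and Hermite polynomials. Section \ref{exceed} treats the second moment bound and proves Theorem \ref{second}. Section \ref{algo} turns the bound into an algorithm and proves Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
\subsection{The vectors}
\begin{lem}\label{basic}
Under {\rm({\bf H})}, we have $f\ge0$ and $\sigma\le3w$, and for every $T>0$,
$$\E(f-T)^+\le\frac{m\sigma^2}{4T}.$$
\end{lem}
\begin{proof}
As $\ell_1=0$, we have $f\ge0$, and
$$w\ge\E\langle v_i,G\rangle^+=\frac{|v_i|}{\sqrt{2\pi}}\quad\text{for every }i.$$
Since $b_i\le0$ and $(s-T)^+\le s^2/(4T)$ for all real $s$,
$$(f(x)-T)^+\le\sum_{i=1}^m\frac{\langle v_i,x\rangle^2}{4T}.$$
Taking expectations gives the last claim.
\end{proof}

We use two known results.

\begin{thm}[Sudakov-Fernique inequality, {\cite[Theorem 2.2.3]{AT}}]\label{SF}
Let $(X_i)$ and $(X_i')$ be Gaussian vectors in $\R^m$ such that $\E X_i=\E X_i'$ and $\E(X_i-X_j)^2\le\E(X_i'-X_j')^2$ for all $i,j$. Then $\E\max_iX_i\le\E\max_iX_i'$.
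\end{thm}

\begin{thm}[Engebretsen, Indyk and O'Donnell \cite{EIO}, see also {\cite[Section 3]{Meka}}]\label{JL}
Given $v_1,\dots,v_m\in\mathbb Q^d$ and $\epsilon\in(0,\frac12)$, one can compute deterministically, in time polynomial in the input length and $1/\epsilon$, a rational linear map $A:\R^d\to\R^D$ with $D=O(\epsilon^{-2}\log m)$ and
\begin{equation}\label{distortion}
|v_i-v_j|\le|Av_i-Av_j|\le(1+\epsilon)|v_i-v_j|\quad\text{for all }i,j.
\end{equation}
\end{thm}

\begin{rmk}\label{smallm}
One can also obtain (\ref{distortion}) with $D\le m$. Compute an orthogonal rational basis $(u_r)$ of the span of the $v_i$, choose rationals $\kappa_r$ with $1\le\kappa_r|u_r|\le1+\epsilon$, and set $Ax=(\kappa_r\langle u_r,x\rangle)_r$.
\end{rmk}

The next lemma is the reduction of \cite{Meka}, with means allowed.

\begin{lem}\label{reduction}
Assume (\ref{distortion}), and let $F',w'$ be the expected maximum and the width for the data $(Av_i,b_i)$. Then
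$$F\le F'\le F+\epsilon w,\qquad w\le w'\le(1+\epsilon)w.$$
\end{lem}
\begin{proof}
Two applications of Theorem \ref{SF} give
$$F\le F'\le\E\max_i\big(b_i+(1+\epsilon)\langle v_i,G\rangle\big)\le F+\epsilon w.$$
The statement on widths is the case $b_i=0$.
\end{proof}

\subsection{The Hermite polynomials}
Let $(h_n)_{n\ge0}$ be the Hermite polynomials, orthonormal for the standard Gaussian law on $\R$. The products $h_\alpha(x)=\prod_jh_{\alpha_j}(x_j)$ form an orthonormal basis for $\|\cdot\|$, and those with $|\alpha|\le k$ span the polynomials of degree at most $k$. The following facts are classical, see \cite{Janson}.

The operator $U_\rho\varphi(x)=\E\varphi(\rho x+\sqrt{1-\rho^2}\,\widetilde G)$ satisfies
\begin{equation}\label{OU}
U_\rho h_\alpha=\rho^{|\alpha|}h_\alpha.
\end{equation}
Hypercontractivity gives $(\E h_\alpha^4)^{1/4}\le3^{|\alpha|/2}$, hence
\begin{equation}\label{hyper}
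\|h_\alpha h_\beta\|\le3^k\quad\text{for }|\alpha|,|\beta|\le k.
\end{equation}
Finally, Mehler's formula gives $\sum_n2^{-n}h_n(y)^2=\frac2{\sqrt3}e^{y^2/3}$, so that
\begin{equation}\label{pointwise}
|h_n(y)|\le2^{(n+1)/2}e^{y^2/6},
\end{equation}
and derivatives are controlled by $h_n'=\sqrt n\,h_{n-1}$.

\section{Exceedance probabilities}\label{exceed}
In this section we fix $\rho\in(0,1)$ and $k\ge1$, and use the notation of Definition \ref{noisy}. We first measure the price of the noise.

\begin{lem}\label{score}
We have $\E S\ge F-(1-\rho)w$. Under {\rm({\bf H})}, for every $T>0$,
$$\int_0^T\PP(S>t)\,dt\ \ge\ F-(1-\rho)w-\frac{m\sigma^2}{4T}.$$
\end{lem}
\begin{proof}
The vector $G'$ is standard Gaussian, $\E(G|G')=\rho G'$, and $Y$ is a function of $G'$. Hence
$$\E S=\E\big(b_Y+\rho\langle v_Y,G'\rangle\big)=\E f(G')-(1-\rho)\,\E\langle v_Y,G'\rangle\ge F-(1-\rho)w.$$
The integral equals $\E\min(S^+,T)$. As $S\le f(G)$,
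$$\min(S^+,T)\ge S-(S-T)^+\ge S-(f(G)-T)^+,$$
and Lemma \ref{basic} concludes.
\end{proof}

In return, the conditional law of $Y$ is close to a polynomial. Put
$$q_i=U_\rho\1_{C_i},\qquad\text{so that}\qquad q_i(G)=\PP(Y=i\,|\,G).$$

\begin{lem}\label{truncate}
Let $p_i$ be the orthogonal projection of $q_i$ on the polynomials of degree at most $k$. Then
$$\sum_{i=1}^m\|p_i\|^2\le1,\qquad\sum_{i=1}^m\|q_i-p_i\|\le\sqrt m\,\rho^k.$$
\end{lem}
\begin{proof}
Expanding $\1_{C_i}$ in the Hermite basis and using (\ref{OU}),
$$\|p_i\|\le\|\1_{C_i}\|,\qquad\|q_i-p_i\|\le\rho^{k}\|\1_{C_i}\|.$$
The cells partition $\R^d$, so $\sum_i\|\1_{C_i}\|^2=1$, and $\sum_i\|\1_{C_i}\|\le\sqrt m$ by the Cauchy-Schwarz inequality.
\end{proof}

We now write (\ref{defLambda}) in coordinates. There are
\begin{equation}\label{defN}
N=m\binom{d+k}{k}
\end{equation}
pairs $(i,\alpha)$ with $1\le i\le m$ and $|\alpha|\le k$. For $t\in\R$ and $c\in\R^N$, let
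$$Z_c=\sum_{i,\alpha}c_{i,\alpha}\1_{H_i(t)}h_\alpha.$$
Then $\E Z_c=\langle a(t),c\rangle$ and $\E Z_c^2=\langle c,\Gamma(t)c\rangle$, where
\begin{equation}\label{entries}
a(t)_{i,\alpha}=\E\big(\1_{H_i(t)}h_\alpha\big),\qquad
\Gamma(t)_{(i,\alpha),(j,\beta)}=\E\big(\1_{H_i(t)\cap H_j(t)}h_\alpha h_\beta\big).
\end{equation}
Optimizing over scalar multiples of $c$ shows that
$$\Lambda_k(t)=\sup_{c}\big(2\E Z_c-\E Z_c^2\big).$$
The supremum may be restricted to rational $c$, so $\Lambda_k$ is measurable. The matrix $\Gamma(t)$ is positive semidefinite but may be singular, and we regularize it: for $\theta>0$, set
\begin{equation}\label{ridge}
\begin{aligned}
\Lambda_{k,\theta}(t)&=\max_{c\in\R^N}\big(2\E Z_c-\E Z_c^2-\theta|c|^2\big)\\
&=\big\langle a(t),(\Gamma(t)+\theta I)^{-1}a(t)\big\rangle.
\end{aligned}
\end{equation}

\begin{prop}\label{core}
If $\sqrt m\,\rho^k\le\theta\le1$, then for every $t\in\R$,
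$$\PP(S>t)-4\theta\ \le\ \Lambda_{k,\theta}(t)\ \le\ \Lambda_k(t)\ \le\ \PP(f(G)>t).$$
\end{prop}
\begin{proof}
Each $Z_c$ vanishes on $\{f\le t\}$, and $2z-z^2\le1$ for all real $z$. Thus $2Z_c-Z_c^2\le\1_{\{f>t\}}$, which gives the last inequality. The middle one is immediate from (\ref{ridge}).

For the first one, consider
$$Z^*=\sum_{i=1}^m\1_{H_i(t)}\,q_i,\qquad\text{so that}\qquad Z^*(G)=\PP(S>t\,|\,G).$$
In particular $0\le Z^*\le1$, and
\begin{equation}\label{ideal}
\|1-Z^*\|^2\le\E(1-Z^*)=1-\PP(S>t).
\end{equation}
Let $c$ be the vector of Hermite coefficients of the polynomials $p_i$ of Lemma \ref{truncate}. Then $|c|^2\le1$, and
$$\|Z_c-Z^*\|\le\sum_{i=1}^m\|p_i-q_i\|\le\theta.$$
Using (\ref{ideal}), $\|1-Z^*\|\le1$ and $\theta\le1$, we obtain
\begin{align*}
2\E Z_c-\E Z_c^2&=1-\|1-Z_c\|^2\\
&\ge1-\big(\|1-Z^*\|+\theta\big)^2\ \ge\ \PP(S>t)-3\theta.
\end{align*}
The penalty $\theta|c|^2$ costs at most another $\theta$.
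\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
As $f\ge0$, we have $F=\int_0^\infty\PP(f(G)>t)\,dt$, which gives the upper bound.

Under ({\bf H}) we have $F\le w$, so the lower bound is trivial when $k\le2\log(mk)$. Otherwise, take
$$\rho=1-\frac{2\log(mk)}k,\qquad\theta=\frac1{mk^2},\qquad T=\frac{mk\sigma}4.$$
Then $\sqrt m\,\rho^k\le\sqrt m\,(mk)^{-2}\le\theta$. By Proposition \ref{core} and Lemma \ref{score},
\begin{align*}
\int_0^\infty\Lambda_k(t)\,dt&\ge F-(1-\rho)w-\frac{m\sigma^2}{4T}-4\theta T\\
&=F-\frac{2\log(mk)}k\,w-\frac{2\sigma}k,
\end{align*}
and $\sigma\le3w$ by Lemma \ref{basic}.
\end{proof}

\section{From exceedance probabilities to the algorithm}\label{algo}
An entry in (\ref{entries}) involves at most two half-spaces, so it reduces to integrals over a plane.

\begin{lem}\label{compute}
Let $d\ge2$. Given rational $(v_i,b_i)$, $t$ and $\theta\in(0,1)$, and an integer $k\ge1$, one can compute $\Lambda_{k,\theta}(t)$ within an additive error $\theta$, deterministically, in time polynomial in $N$, $2^k$, $1/\theta$ and the input length.
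\end{lem}
\begin{proof}
We first compute the entries (\ref{entries}) within an error $\zeta\in(0,1)$. Each of them has the form $\E(\1_KP)$, with $K=H_i(t)\cap H_j(t)$ and $P=h_\alpha h_\beta$; for the entries of $a(t)$, take $j=i$ and $\beta=0$.

Choose two nonzero orthogonal rational vectors whose span contains $v_i$ and $v_j$, let $e,e'$ be their normalizations, and put
$$g_{r,s}(x)=h_r(\langle e,x\rangle)\,h_s(\langle e',x\rangle).$$
The function $\1_K$ depends only on $(\langle e,x\rangle,\langle e',x\rangle)$, so it can be expanded in the orthonormal family $(g_{r,s})$. By rotation invariance, $g_{r,s}$ is orthogonal to all polynomials of degree less than $r+s$. Therefore
\begin{equation}\label{parseval}
\E(\1_KP)=\sum_{r+s\le2k}\E(\1_Kg_{r,s})\,\E(g_{r,s}P).
\end{equation}
The sum has $O(k^2)$ terms. In each of them, the first factor is at most $1$ in absolute value, and the second is at most $3^k$ by (\ref{hyper}). It is thus enough to know every factor within some $\zeta'=2^{-O(k)}\zeta$.

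Since $h_r$ has the parity of $r$, the product $g_{r,s}P$ is the square root of a rational number times a polynomial with rational coefficients, of degree at most $4k$. Such a polynomial has at most $N^4$ monomials, because a monomial of degree at most $4k$ is a product of four monomials of degree at most $k$. We expand it and integrate term by term, which gives $\E(g_{r,s}P)$.

The factor $\E(\1_Kg_{r,s})$ is the integral of
$$\psi(y)=\frac1{2\pi}h_r(y_1)h_s(y_2)e^{-|y|^2/2},\qquad y\in\R^2,$$
over a region whose boundary lies in at most two explicit lines. By (\ref{pointwise}),
$$|\psi(y)|+|\nabla\psi(y)|\le2^{O(k)}e^{-|y|^2/4}.$$
We may therefore restrict the integral to a square $[-R,R]^2$ with $R=O(k+\log(1/\zeta'))$, at a cost $\zeta'/2$. On a grid of mesh $\tau\le1$, only $O(R/\tau)$ squares lie within distance $\tau$ of the two lines, and these may be classified arbitrarily. The Riemann sum then has error at most $2^{O(k)}R^2\tau$. Hence $\mathrm{poly}(2^k,1/\zeta)$ points suffice.

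We have obtained a vector $\widetilde a$ and a symmetric matrix $\widetilde\Gamma$ whose entries are within $\zeta$ of those of $a=a(t)$ and $\Gamma=\Gamma(t)$. We have $|a|\le\sqrt N$ and $|\widetilde a-a|\le\sqrt N\zeta$, and the operator norm of $\widetilde\Gamma-\Gamma$ is at most $N\zeta$. If $N\zeta\le\theta/2$, the inverses of $\Gamma+\theta I$ and $\widetilde\Gamma+\theta I$ have norm at most $2/\theta$, and the resolvent identity gives
$$\left|\big\langle\widetilde a,(\widetilde\Gamma+\theta I)^{-1}\widetilde a\big\rangle-\Lambda_{k,\theta}(t)\right|=O\left(\frac{N^2\zeta}{\theta^2}\right).$$
We take $\zeta$ to be a small constant times $\theta^3/N^2$, and solve the rational linear system exactly.
\end{proof}

\begin{prop}\label{sum}
Assume {\rm({\bf H})} and $d\ge2$. For $\epsilon\in(0,\frac12)$, let
\begin{equation}\label{parameters}
J=\left\lceil\frac m{\epsilon^2}\right\rceil,\qquad k=\left\lceil\frac1\epsilon\right\rceil\left\lceil\log_2(mJ)\right\rceil,
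\end{equation}
and let $N$ be given by (\ref{defN}). One can compute $F$ within $43\epsilon w$, deterministically, in time polynomial in $N$, $2^k$ and the input length.
\end{prop}
\begin{proof}
Put $\rho=1-\epsilon$ and $\theta=1/J$. Then
$$\sqrt m\,\rho^k\le\sqrt m\,e^{-\epsilon k}\le\frac{\sqrt m}{mJ}\le\theta,$$
so Proposition \ref{core} applies. Choose a rational $\delta\in[\epsilon\sigma,2\epsilon\sigma]$. For $1\le j\le J$, compute by Lemma \ref{compute} a number $\lambda_j$ within $\theta$ of $\Lambda_{k,\theta}(j\delta)$, and return
$$\widehat F=\delta\sum_{j=1}^J\lambda_j.$$
As $J\le2^k$, the running time is as claimed.

By Proposition \ref{core} and the monotonicity of tails,
$$\widehat F\le\delta\sum_{j=1}^J\PP(f(G)>j\delta)+\delta\le F+\delta.$$
In the other direction, Proposition \ref{core} and Lemma \ref{score} give
\begin{align*}
\widehat F&\ge\delta\sum_{j=1}^J\PP(S>j\delta)-5\delta\\
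&\ge\int_0^{J\delta}\PP(S>t)\,dt-6\delta\\
&\ge F-\epsilon w-\frac{m\sigma^2}{4J\delta}-6\delta.
\end{align*}
Finally, $m\sigma^2/(4J\delta)\le\epsilon\sigma/4\le\delta$, and $\delta\le6\epsilon w$ by Lemma \ref{basic}. The error is thus at most $\epsilon w+7\delta\le43\epsilon w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize the input so that ({\bf H}) holds. Compute a map $A$ satisfying (\ref{distortion}), by Theorem \ref{JL} if $\epsilon\ge1/m$, and by Remark \ref{smallm} otherwise. Adding a zero coordinate if necessary, its target dimension $D$ is at least $2$. The data $(Av_i,b_i)$ again satisfy ({\bf H}), and we apply Proposition \ref{sum} to them. By Lemma \ref{reduction}, the total error is at most
$$\epsilon w+43\epsilon(1+\epsilon)w\le66\epsilon w.$$
It remains to bound $2^k$ and $N=m\binom{D+k}{k}$. By (\ref{parameters}), $k=\Theta(\epsilon^{-1}\log(m/\epsilon))$. Since $m\ge2$ and $\epsilon<\frac12$, this gives
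$$2^k\le m^{O(\epsilon^{-1}\log(1/\epsilon))}.$$

For $\epsilon\ge1/m$, we have $k=\Theta(\epsilon^{-1}\log m)$ and $D=O(k/\epsilon)$, so that
$$N\le m\left(\frac{e(D+k)}k\right)^k\le m\,(1/\epsilon)^{O(k)}=m^{O(\epsilon^{-1}\log(1/\epsilon))}.$$

For $\epsilon<1/m$, we have $D\le m\le k$, hence $N\le m\,4^k$ obeys the same bound.

Running the algorithm with $\epsilon/66$ in place of $\epsilon$ completes the proof.
\end{proof}

\end{document}
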